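# Approximate leave-one-out and AMP risk estimates for every convex penalty, beyond Gaussian designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Maleki, Rahnama Rad and Hsu proved that the approximate leave-one-out (ALO) and approximate message passing (AMP) risk estimates are consistent for smooth separable penalties. The known extensions to general convex penalties require Gaussian covariates. We prove consistency, with rates up to the optimal $n^{-1/2}$, for general convex penalties, non-Gaussian dependent covariates and misspecified regression models, when the response has a smooth conditional density. For least squares with $n>p$ we find a necessary and sufficient condition on the design for ALO to be consistent for every convex penalty. For $p>n$ we show that ALO can be inconsistent for a Rademacher design, even with a smooth, strongly convex penalty.

## 1. The problem and what is known

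Let $(x_i,y_i)_{i\le n}$ be i.i.d. in $\mathbb R^p\times\mathbb R$, with design matrix $X$. Everything may depend on $n$ except the constants $K\ge1$, $c_0>0$ and $\alpha\in(0,1]$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. Throughout,
$$1/K\le p/n\le K,\qquad \mathbb E\,x_1x_1^\top=I/n .$$

The loss $\ell$ is convex, and $\psi=\ell'$ is $K$-Lipschitz with $\psi(0)=0$. A penalty $R:\mathbb R^p\to(-\infty,\infty]$ is *admissible* if it is closed, proper and convex and has a minimizer of norm at most $K\sqrt n$. Put
$$\hat b=\arg\min_b\sum_i\ell(y_i-x_i\cdot b)+R(b),\qquad r_i=y_i-x_i\cdot\hat b,\quad s_i=\psi(r_i),\quad D=\operatorname{diag}(\psi'(r_i)).$$
Let $b^{(i)}$ be the fit without observation $i$, and let $\tilde r_i=y_i-x_i\cdot b^{(i)}$.

We use the proximal form of ALO [3]. Let $J$ be the derivative of $\operatorname{prox}_R$ at $\hat b+X^\top s$. It is symmetric, with $0\preceq J\preceq I$. Set $M=J^{-1}-I$ on the range of $J$. For $Q\succeq0$, the symbol $(Q+M)^{-1}$ denotes the inverse of the compression of $Q+M$ to that range, extended by zero. For smooth $R$ we have $M=\nabla^2R(\hat b)$. For the Lasso, $M=0$ on the active coordinates. Define
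$$A=(X^\top DX+M)^{-1},\qquad A_i=(X^\top DX-D_ix_ix_i^\top+M)^{-1},\qquad W_i=x_i^\top A_ix_i=\frac{x_i^\top Ax_i}{1-D_i\,x_i^\top Ax_i}.$$
The AMP weight $\hat\theta\ge0$ solves
$$\theta=F(\theta):=\frac1n\operatorname{tr}\,(d(\theta)I+M)^{-1},\qquad d(\theta)=\frac1n\sum_i\frac{D_i}{1+\theta D_i}.\tag{1}$$
The proofs show that these objects are well defined with probability tending to one.

Let $\varphi$ satisfy $|\varphi(a)-\varphi(a')|\le K|a-a'|(1+|a|+|a'|)^K$; for example, $\varphi=\ell$. The risk is $\mathrm{Err}=\mathcal L(\hat b)$, where $\mathcal L(b)=\mathbb E\varphi(y_1-x_1\cdot b)$ for fixed $b$. Its three estimates are
$$\mathrm{LO}=\frac1n\sum_i\varphi(\tilde r_i),\qquad \mathrm{ALO}=\frac1n\sum_i\varphi(r_i+W_is_i),\qquad \mathrm{AMP}=\frac1n\sum_i\varphi(r_i+\hat\theta s_i).$$

The covariance normalization loses nothing, because an invertible linear map can be absorbed into $R$. This leaves Err and LO unchanged, and also ALO, by (5) below. Only AMP uses knowledge of the covariance.

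**Previous results.**

- Xu et al. [1] assume a linear model, $n/p>1$, independent sub-Gaussian features, a strongly convex loss and a separable penalty. Both loss and penalty have $\alpha$-Hölder second derivatives. They prove $\mathrm{ALO}-\mathrm{LO}=O_P(n^{-\alpha^2/2}\operatorname{polylog}n)$. For AMP they prove the same bound with an extra factor coming from an assumed bound on $\|\hat b\|_\infty$. They list non-smooth penalties, dependent features and misspecification as open problems. See also [2] for the smooth case.
- For Gaussian designs, Auddy et al. [4] treat the elastic net. Lin et al. [5] obtain the rate $n^{-1/2}\log^{3/2}n$ for block-separable penalties with a ridge term.
- The strongest result is due to Bellec [6, 7]. It gives the rate $n^{-1/2}$ for ALO and for the mean-field estimate, for every finite, strongly convex penalty and bounded Lipschitz scores. It also requires a Gaussian design.
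- For non-Gaussian designs, cross-validation for ridge regression is treated in [8], and the degrees-of-freedom adjustment for the Lasso with independent entries in [9]. Deterministic risk asymptotics for non-smooth penalties under a Poincaré inequality are obtained in [10].

I know of no earlier consistency theorem for ALO with general non-smooth penalties and non-Gaussian covariates in the proportional regime.

## 2. New results

Call a law on $\mathbb R^N$ *$K$-smooth* if it has a density $e^{-U}$ with $U\in C^2$ and $\nabla^2U\preceq KI$. Log-concavity is not required. Any law convolved with $N(0,I/K)$ is $K$-smooth. A similar one-sided condition on the response appears in [5].

Put $\varepsilon=n^{-\alpha/2}$. "Overwhelming probability" means probability $1-O(n^{-q})$ for every $q$.

**(H1)** All moments of $y_1$ and of $\sqrt n\,x_1\cdot u$ are bounded, uniformly in $n$ and in unit vectors $u$. Also, $\|X\|\le K$ with overwhelming probability.

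**(H2)** For every symmetric $B$ with $\|B\|\le1$,
$$\mathbb E\Big[1_{|x_1|\le K}\exp\big(c_0n\varepsilon\,|x_1^\top Bx_1-\operatorname{tr}B/n|\big)\Big]\le e^{Kn\varepsilon^2}.$$

**Theorem 1.** *Assume (H1), (H2) and one of the following.*

***Case I** (no density for the design, no strong convexity of $R$). The law of $y_1$ given $x_1$ is $K$-smooth. The loss satisfies $\psi'\ge1/K$ and $|\psi'(a)-\psi'(a')|\le K|a-a'|^\alpha$. With overwhelming probability,*
$$\|Xu\|_1\ge\sqrt n\,|u|/K\quad\text{for all }u.\tag{2}$$

***Case II** (any aspect ratio, no regularity of $\psi'$). Here $\alpha=1$. The law of $(\sqrt n\,x_1,y_1)$ is $K$-smooth, $R$ is $1/K$-strongly convex, and $|\psi(a)|\ge\min(|a|,1)/K$.*

*Then, for every admissible $R$,*
$$\frac1n\sum_i\Big(|\varphi(\tilde r_i)-\varphi(r_i+W_is_i)|+|\varphi(\tilde r_i)-\varphi(r_i+\hat\theta s_i)|\Big)=O_P(n^{-\alpha/2}),$$
*and $\mathrm{LO}-\mathrm{Err}=O_P(n^{-1/2})$. Hence ALO and AMP are within $O_P(n^{-\alpha/2})$ of Err.*

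**Examples.** Suppose $\sqrt n\,x_1$ is centered. The design conditions in (H1) and (H2) hold for every $\alpha$ if it has independent sub-Gaussian coordinates [12] or the convex concentration property [13]. They hold for $\alpha=1$ under a Poincaré inequality. For this, apply exponential concentration to a Lipschitz extension of the quadratic form from the ball, and use [14] for $\|X\|$.

Condition (2) holds for i.i.d. centered sub-Gaussian entries whenever $n/p\ge\delta>1$. Indeed, by [15] and a union bound, for small $\eta>0$ the least singular value stays bounded below after deleting any $\lfloor\eta n\rfloor$ rows. Deleting the $k$ largest coordinates of $Xu$ leaves Euclidean norm at most $\|Xu\|_1/\sqrt k$, which gives (2).

Thus Case I covers the Lasso, SLOPE, the nuclear norm and convex constraints, including for discrete designs. It also improves the exponent $\alpha^2/2$ of [1] to $\alpha/2$, and removes the logarithms and the assumption on $\|\hat b\|_\infty$. Case II includes the Huber and squared losses, and gives the rate of [7] for non-Gaussian designs. Neither case assumes a linear or single-index model. The rate $n^{-1/2}$ cannot be improved: if $R$ is the convex indicator of $\{0\}$, all three estimates are the sample mean of $\varphi(y_i)$.

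For consistency alone, concentration of quadratic forms is unnecessary. Put
$$\Delta_n=\frac1n\sum_i|\tilde r_i-r_i-W_is_i|,\qquad \kappa_n=n\,\mathbb E(x_1\cdot x_2)^4 .$$

**Theorem 2.** *Let $\ell(a)=a^2/2$. Suppose that $|x_1|\le K$, that $\mathbb Ey_1^4\le K$, and that the law of $y_1$ given $x_1$ is $K$-smooth. Suppose also that $\sum_{j\ne i}x_jx_j^\top\succeq I/K$ for all $i$, with probability tending to one. Then*
$$\Delta_n\to0\text{ in probability for every sequence of admissible penalties}\iff\kappa_n\to0 .$$
*If $\kappa_n\not\to0$, failure occurs for $C^\infty$ penalties with $cI\preceq\nabla^2R\preceq CI$. For these penalties, $\mathrm{ALO}-\mathrm{LO}\not\to0$ in probability when $\varphi(a)=a^2$.*

The condition $\kappa_n\to0$ holds as soon as the marginals $\sqrt n\,x_1\cdot u$ have a uniformly bounded moment of some order greater than $2$. It fails if $x_1$ is a multiple of a random coordinate vector with probability $1/2$.

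**Theorem 3.** *Let $p=2n$, let $\sqrt nX$ have i.i.d. uniform $\pm1$ entries, and let $y\sim N(0,I)$ be independent of $X$. Take $\ell(a)=a^2/2$ and $\varphi(a)=a^2$. There are deterministic $C^\infty$ penalties, minimized at $0$, with $26I\preceq\nabla^2R\preceq46I$, such that $\mathrm{LO}-\mathrm{Err}\to0$ but $\mathrm{ALO}-\mathrm{Err}\not\to0$ in probability.*

So neither (2) in Case I nor the design density in Case II can simply be dropped.

**Scope.** Theorem 1 does not contain every case of [1] or [7]. Both allow responses without a density, [1] allows unbounded $\ell''$, and [7] covers classification and gives bounds in expectation. For general $R$ some continuity of the data is unavoidable. If the data take finitely many values, one can change $\nabla^2R$ at the fitted points without changing any fit.

**Method.** Observation $i$ acts on the other data through the linear term $s_ix_i\cdot b$. We absorb that term into a small change of the other data which leaves $J$ *exactly* unchanged. The likelihood ratio of this change is moderate, so $J$ is almost independent of $x_i$, however irregular $R$ is.

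## 3. Preliminaries

**Lemma 1.** *Let $\omega\in\mathbb R^N$ have a $K$-smooth density $e^{-U}$.*

(a) *$\mathbb Ee^{h\cdot\nabla U}\le e^{K|h|^2/2}$ for all $h$, and so $\mathbb E\nabla U\nabla U^\top\preceq KI$. If $N=1$, the density is at most $\sqrt K$.*

(b) *For locally Lipschitz $f:\mathbb R^N\to\mathbb R^N$,*
$$\mathbb E(\nabla U\cdot f-\operatorname{div}f)^2\le K\,\mathbb E|f|^2+\mathbb E\|\nabla f\|_F^2 .$$

*Proof.* (a) Integrate the inequality $e^{-U(\omega-h)}\ge e^{-U(\omega)+h\cdot\nabla U(\omega)-K|h|^2/2}$ over $\omega$ for the first claim, and over $h$ for the density bound.

(b) This is the second-order Stein inequality; compare [11]. For $f\in C_c^\infty$, two integrations by parts show that the left side equals $\mathbb E[f^\top\nabla^2Uf+\operatorname{tr}((\nabla f)^2)]$. Mollification, cutoffs and Fatou's lemma give the general case. ∎

**Conventions for Sections 3–5.** Fix $i$. We write $x=x_i$, and $(X,y)$ now denotes the data *without* observation $i$.

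- In Case I, call $X$ *good* if $\|X\|\le K$ and (2) holds with $2K$ in place of $K$. We condition on a good $X$ and put $\omega=y$.
- In Case II, every $X$ is good, and $\omega=(\sqrt nX,y)$.

In both cases $\omega$ is $K$-smooth and independent of $x$. Let $\mathcal G=\mathcal G_i$ be the event that $X$ is good and $|x|\le K$. The event $\mathcal E=\bigcap_i\mathcal G_i$ has overwhelming probability.

Constants $c,C$ do not depend on $n$. For a variable $Z$, possibly depending on a real parameter $t$, write $Z=O_*(a)$ if for each $q$ and all large $n$,
$$\|1_{\mathcal G}Z\|_{L^q}\le C_q(1+|t|)^{C_q}a\quad\text{for all }t.$$
Write $Z=O_2(a)$ if this holds for $q=2$. By (H1), $\|X\|=O_*(1)$.

**The fit with a linear term.** For $v\in\mathbb R^p$ let
$$b(v)=\arg\min_b\sum_{j\ne i}\ell(y_j-x_j\cdot b)+R(b)-v\cdot b .$$
With $r=y-Xb$ and $s=\psi(r)$, the optimality condition is
$$b=\operatorname{prox}_R(\zeta),\qquad \zeta=b+X^\top s+v.\tag{3}$$
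Call $(\omega,v)$ *regular* if $\operatorname{prox}_R$ is differentiable at $\zeta$ and $\psi$ is differentiable at each $r_j$. At regular points define $J,M,D$ as before, and put $Q=X^\top DX$ and $A(v)=A(\omega,v)=(Q+M)^{-1}$. Elsewhere put $A(v)=0$.

For good $X$ the objective is $c$-strongly convex. Hence $b$ is locally Lipschitz in $(\omega,v)$, and in Case I it is $C$-Lipschitz. Moreover,
$$\|A(v)\|\le C,\qquad |b(v)-b(0)|\le C|v|,\qquad |b(0)|+|s(0)|=O_*(\sqrt n).\tag{4}$$
The last bound follows from $|b(0)-b_R|\le C|X^\top\psi(y-Xb_R)|$, where $b_R$ is a minimizer of $R$ of norm at most $K\sqrt n$.

Linearize (3) at a regular point and use $(I-J+JQ)^{-1}J=(Q+M)^{-1}$. This gives
$$db=A(v)\big[dv+(dX)^\top s+X^\top D\,(dy-(dX)b)\big].\tag{5}$$

**Residuals have bounded densities.** Consider the data with or without observation $i$. Let $S$ be a set of $k$ rows whose removal leaves a good design, and let $b_{-S}$ be the fit without them. By (3),
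$$y_S=r_S+X_S\,b_{-S}\big(v+X_S^\top\psi(r_S)\big).$$
The right side is $C(1+\|X_S\|^2)$-Lipschitz in $r_S$. By Lemma 1(a), given the design and the other responses,
$$r_S\text{ has density at most }C^k(1+\|X_S\|^2)^k.\tag{6}$$

In Case II we have $|s_S|\ge\min(|r_S|,1)/K$, so (6) gives $\mathbb E|s_S|^{-q}\le C_q$ for a fixed $k>q$. Now $|s|^2/(n-1)$ is the average of $|s_S|^2/k$ over all $S$. By Jensen's inequality,
$$1/|s(v)|=O_*(n^{-1/2})\quad\text{uniformly in }v\qquad\text{(Case II)}.\tag{7}$$

In Case II we also write $\nabla U=(\Xi,\xi)$ for the components along $\sqrt nX$ and $y$. The rows of this matrix are independent and satisfy Lemma 1(a). A net argument therefore gives $\|\Xi\|+|\xi|=O_*(\sqrt n)$.

## 4. Absorbing the linear term into the data

**Lemma 2.** *For each $v$ there is a bijection $T$ between two open sets of full measure, locally Lipschitz together with its inverse, such that*
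$$\zeta(T\omega,0)=\zeta(\omega,v).$$
*For each $v$, the point $(\omega,v)$ is regular for almost every $\omega$. If $v=tx$ and*
$$\Lambda=U(T\omega)-U(\omega)-\log|\det\nabla T(\omega)|,$$
*then*
$$\|A(\omega,v)-A(T\omega,0)\|=O_*(\varepsilon),\qquad \Lambda_+=O_2(n\varepsilon^2).$$

*Proof.* The quantities $b,r,s,\zeta$ are evaluated at $(\omega,v)$. Primes on $X,y,r,D,Q$ refer to $(T\omega,0)$.

*The map in Case I.* The set $\{X^\top a:\|a\|_\infty\le1\}$ has support function $\|Xu\|_1$. So there is an $a$ with
$$X^\top a=v,\qquad \|a\|_\infty\le2K|v|/\sqrt n.$$
This is a Kashin representation of $v$; see [16]. Take the shortest such $a$ and set
$$Ty=Xb+\psi^{-1}(s+a).$$
With the same $b$, the new scores are $s+a$. Hence (3) holds with the same $\zeta$ and with $v=0$. The inverse of $T$ is the same construction with $-a$, starting from the fit at $v=0$. Both maps are $C$-Lipschitz.

*The map in Case II.* On $\{s\ne0\}$, which has full measure by (7), set
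$$X'=X+\frac{sv^\top}{|s|^2},\qquad y'=y+\frac{(v\cdot b)\,s}{|s|^2}.$$
Then $y'-X'b=r$ and $X'^\top s=X^\top s+v$, so $b,r,s,\zeta$ are all preserved. The inverse subtracts the same terms, computed from the fit at $v=0$.

*Regularity.* The condition on $\psi$ is automatic in Case I and follows from (6) in Case II. Let $\mathcal N$ be the null set on which $\operatorname{prox}_R$ is not differentiable. For fixed $\omega$, (3) expresses $v$ as a Lipschitz function of $\zeta$. Hence $\zeta(\omega,v)\notin\mathcal N$ for almost every $v$. By Fubini's theorem there is a $v_0$ with $\zeta(\omega,v_0)\notin\mathcal N$ for almost every $\omega$. The construction above, with $v-v_0$ in place of $v$, gives a map with $\zeta(T\omega,v_0)=\zeta(\omega,v)$. Its inverse preserves null sets, so the conclusion holds for every $v$.

*Estimates in Case I.* Put $f=Ty-y=r'-r$. Then $|f_j|\le K|a_j|$, so
$$|f|\le C|v|,\qquad \|D'-D\|\le C\varepsilon|v|^\alpha.$$
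Since $M$ is unchanged, the resolvent identity gives the bound on $A$. Also $\nabla f=(D'^{-1}D-I)\nabla r$, so $\|\nabla f\|_F^2\le Cn\varepsilon^2|v|^{2\alpha}$.

Because $T^{-1}$ is $C$-Lipschitz, each eigenvalue $z$ of $\nabla f$ satisfies $|1+z|\ge c$. Hence $\log|1+z|\ge\operatorname{Re}z-C|z|^2$. Sum over the eigenvalues and use Schur's inequality $\sum|z|^2\le\|\nabla f\|_F^2$:
$$\Lambda\le(\nabla U\cdot f-\operatorname{div}f)+K|f|^2/2+C\|\nabla f\|_F^2 .$$
Lemma 1(b) and $n\varepsilon^2\ge1$ finish this case.

*Estimates in Case II.* By (7), $\|X'-X\|=O_*(n^{-1/2})$. So $Q'-Q$ has norm $O_*(n^{-1/2})$, which gives the bound on $A$. Its rank is at most two.

We compute the Jacobian exactly; a related determinant appears in [6]. Regard $\sigma=(r,\zeta)$ as a free variable, with $b=\operatorname{prox}_R\zeta$ and $s=\psi(r)$. Put
$$\Psi(\sigma,\omega,v)=(r-y+Xb,\ \zeta-b-X^\top s-v).$$
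The fit $\sigma(\omega)$ solves $\Psi=0$, and $T\omega=\omega+\Gamma(\sigma(\omega))$, where $\Gamma(\sigma)$ is the shift defined above. The identity $\Psi(\sigma,\omega+\Gamma(\sigma),0)=\Psi(\sigma,\omega,v)$ holds for all $\sigma$ with $s\ne0$. Since $\Psi$ is affine in $\omega$, differentiating it in $\sigma$ gives
$$\Psi_\sigma(T\omega)+\Psi_\omega\nabla\Gamma=\Psi_\sigma(\omega).$$
A Schur complement gives $\det\Psi_\sigma(\omega)=\det(I-J+JQ)\neq0$, and $\nabla\sigma=-\Psi_\sigma(\omega)^{-1}\Psi_\omega$. Therefore
$$\det\nabla T=\det(I+\nabla\sigma\nabla\Gamma)=\frac{\det(I-J+JQ')}{\det(I-J+JQ)}=\frac1{\det\big(I+A(T\omega,0)(Q-Q')\big)} .$$
By the rank bound, $-\log|\det\nabla T|\le C\|Q-Q'\|=O_*(n^{-1/2})$.

Finally put $f=T\omega-\omega$. Since $x$ is independent of $\omega$, (H1) and (4) give
$$v\cdot b=t\,x\cdot b(0)+O(|v|^2)=O_*(1),$$
$$s^\top\Xi v=t\,x\cdot\Xi^\top s(0)+(s-s(0))^\top\Xi v=O_*(\sqrt n).$$
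With (7), it follows that $|f|=O_*(1)$ and
$$\nabla U\cdot f=|s|^{-2}\big(\sqrt n\,s^\top\Xi v+(v\cdot b)\,s\cdot\xi\big)=O_*(1).$$
Since $U(T\omega)-U(\omega)\le\nabla U\cdot f+K|f|^2/2$, we get $\Lambda_+=O_*(1)$. ∎

By change of variables, for every measurable $g\ge0$,
$$\mathbb E\big[1_{\mathcal G}\,g(T\omega,x)\,e^{-\Lambda}\big]=\mathbb E\big[1_{\mathcal G}\,g(\omega,x)\big].\tag{8}$$

## 5. Quadratic forms and traces

**Proposition 3.** *Let $v=tx$, and let $N$ be a measurable matrix function of $J$ with $\|N\|\le1$. Uniformly in the choice of this function,*

(a) $x^\top NA(v)x-\frac1n\operatorname{tr}(NA(v))=O_2(\varepsilon)$;

(b) $\operatorname{tr}A(v)-\operatorname{tr}A(0)=O_2(n\varepsilon)$.

*Proof of (a).* Let $Z(\omega,x)$ be the left side evaluated at $v=0$. There $NA(0)$ is bounded and independent of $x$. By (H2), applied to its symmetric part, and by (8), the variable
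$$Y=cn\varepsilon|Z(T\omega,x)|-\Lambda-Kn\varepsilon^2$$
satisfies $\mathbb E1_{\mathcal G}e^Y\le1$. Hence $\mathbb E1_{\mathcal G}Y_+^2\le1$, and
$$|Z(T\omega,x)|\le\frac{Y_++\Lambda_++Kn\varepsilon^2}{cn\varepsilon}=O_2(\varepsilon).$$
The points $(T\omega,0)$ and $(\omega,v)$ have the same $J$, hence the same $N$. By Lemma 2, their matrices $A$ differ by $O_*(\varepsilon)$. This proves (a).

*Proof of (b).* We construct a locally Lipschitz vector field $f(\omega)$ such that
$$\operatorname{div}f=\operatorname{tr}A(v)-\operatorname{tr}A(0)+O_*(n\varepsilon),\qquad |f|+|\nabla U\cdot f|+\|\nabla f\|_F=O_2(\sqrt n).\tag{9}$$
Then Lemma 1(b), applied conditionally on $x$, gives (b), because $\sqrt n\le n\varepsilon$.

*Case I.* Let $G=X(X^\top X)^{-1}$ and $h=G(b(v)-b(0))$. Then $|h|\le C|v|$ and $\|\nabla h\|\le C$. The numbers $g_j(v)=(GA(v)X^\top)_{jj}$ are bounded and sum to $\operatorname{tr}A(v)$. By (5),
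$$\partial h_j/\partial y_j=g_j(v)D_j(v)-g_j(0)D_j(0).$$
Mollify $1/\psi'$ at scale $n^{-1/2}$. This gives a bounded function $k$ with $|k-1/\psi'|\le C\varepsilon$ and $|k'|\le C\varepsilon\sqrt n$. Put $f_j=k(r_j(0))h_j$.

The terms of $\operatorname{div}f$ containing $k'$ total at most $C\varepsilon\sqrt n\|h\|_1\le Cn\varepsilon|v|$. For $w\in\{0,v\}$, Hölder's inequality gives
$$\sum_j|k(r_j(0))D_j(w)-1|\le Cn\varepsilon+C\sum_j|r_j(w)-r_j(0)|^\alpha\le Cn\varepsilon(1+|v|^\alpha).$$
This proves the first part of (9). The second part follows from $|f|\le C|v|$, $\|\nabla f\|_F\le C\sqrt n(1+|v|)$ and $\mathbb E|\nabla U|^2\le Kn$.

*Case II.* Let $h=b(v)-b(0)$ and $u=s(0)/(1+|s(0)|^2)$, and put $f=(\sqrt n\,uh^\top,0)$.

By (4), (5) and (7), the derivatives of $h$ and $u$ in $\omega$ have operator norms $O_*(1)$ and $O_*(1/n)$. Both have rank at most $Kn$. Also $|h|=O_*(1)$ and $|u|=O_*(n^{-1/2})$. Together with $\|\Xi\|=O_*(\sqrt n)$, these bounds give the second part of (9).

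Next, $\operatorname{div}f=\sum_{j,a}\partial(u_jh_a)/\partial X_{ja}$. The derivative of $u_j$ in the direction $dX=e_jh^\top$ is $O_*(n^{-1/2})$. So the terms that differentiate $u$ total $O_*(\sqrt n)$. For the other terms, (5) gives, for $w\in\{0,v\}$,
$$\sum_{j,a}u_j\frac{\partial b_a(w)}{\partial X_{ja}}=(u\cdot s(w))\operatorname{tr}A(w)-b(w)^\top A(w)X^\top D(w)u .$$
Here $u\cdot s(w)=1+O_*(n^{-1/2})$, and the last term is $O_*(1)$. This proves (9). ∎

## 6. Proof of Theorem 1

### ALO

By (3), $\hat b=b(s_ix)$, $b^{(i)}=b(0)$ and $A_i=A(s_ix)$. By (6), on $\mathcal G$ the residual $r_i$ has density at most $C$ given $x$ and the other observations. With Lemma 2 and Fubini's theorem, this shows that almost surely on $\mathcal G$ the full fit is regular, and $(\omega,tx)$ is regular for almost every $t$. By (5),
$$\tilde r_i-r_i=\int_0^{s_i}x^\top A(tx)x\,dt .\tag{10}$$
The integrand is nonnegative and $s_i$ has the sign of $r_i$. So $|r_i|\le|\tilde r_i|=O_*(1)$, by (H1) and (4).

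We now pass from fixed $t$ to $t=s_i$. Suppose $\Phi(t)$ does not depend on $y_i$ and satisfies $\|1_{\mathcal G}\Phi(t)\|_{L^2}\le C\varepsilon(1+|t|)^k$ for all $t$. We claim that for every $Y=O_*(1)$,
$$\mathbb E\Big[1_{\mathcal G}|Y|\Big(|\Phi(s_i)|+\Big|\int_0^{s_i}\Phi(t)\,dt\Big|\Big)\Big]\le C\varepsilon.\tag{11}$$
Indeed, the density bound gives
$$\mathbb E\frac{1_{\mathcal G}\Phi(s_i)^2}{(1+|r_i|)^{2k+2}}\le C\int_{\mathbb R}\frac{\mathbb E\,1_{\mathcal G}\Phi(\psi(a))^2}{(1+|a|)^{2k+2}}\,da\le C\varepsilon^2 .$$
Also,
$$\Big|\int_0^{s_i}\Phi\Big|\le(1+|s_i|)^{k+2}\int_{\mathbb R}|\Phi(t)|(1+|t|)^{-k-2}\,dt,$$
and the last integral is $O_2(\varepsilon)$. The Cauchy–Schwarz inequality now gives (11).

By Proposition 3, we may take $\Phi(t)=x^\top A(tx)x-\operatorname{tr}A(0)/n$. By (10),
$$\tilde r_i-r_i-W_is_i=\int_0^{s_i}\Phi(t)\,dt-s_i\Phi(s_i).\tag{12}$$
Since $W_i\le C$ on $\mathcal G_i$, (11) yields $\mathbb E\,1_{\mathcal G_i}|\varphi(\tilde r_i)-\varphi(r_i+W_is_i)|\le C\varepsilon$. Averaging over $i$ and applying Markov's inequality on $\mathcal E$ proves the ALO bound.

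### AMP

Return to the full-data notation and work on $\mathcal E$. Let $\gamma=\operatorname{tr}A/n\le C$. The matrix $A_i-A$ has rank at most one and bounded norm. So Proposition 3(a) and (11) give, for each fixed $k$,
$$\frac1n\sum_i(1+|\tilde r_i|)^k\,|W_i-\gamma|=O_P(\varepsilon).\tag{13}$$
It remains to prove that $\hat\theta-\gamma=O_P(\varepsilon)$.

The number $d(\gamma)$ lies in a fixed interval $\mathcal I$, where $\mathcal I=[c,K]$ in Case I and $\mathcal I=[0,K]$ in Case II. In Case II we have $M\succeq I/K$. So in both cases $N_z=(zI+M)^{-1}$ is bounded for $z\in\mathcal I$, and $\partial_zN_z=-N_z^2$.

Apply Proposition 3(a) and (11) to $N_z$ and $N_z^2$, and use $\sup_{\mathcal I}|g|\le|g(K)|+\int_{\mathcal I}|g'|$. This gives
$$\frac1n\sum_i\sup_{z\in\mathcal I}\Big|x_i^\top N_zA_ix_i-\frac1n\operatorname{tr}(N_zA)\Big|=O_P(\varepsilon).$$
The resolvent identity $N_z-A=N_z(X^\top DX-zI)A$ and the Sherman–Morrison formula then give, uniformly on $\mathcal I$,
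$$\begin{aligned}\frac{\operatorname{tr}N_z}n-\gamma&=\frac1n\sum_i\frac{D_i\,x_i^\top N_zA_ix_i}{1+D_iW_i}-\frac zn\operatorname{tr}(N_zA)\\&=\frac{d(\gamma)-z}n\operatorname{tr}(N_zA)+O_P(\varepsilon).\end{aligned}$$
Taking $z=d(\gamma)$ shows that $F(\gamma)-\gamma=O_P(\varepsilon)$.

Equation (1) has a root. In Case II this is because $F\le C$. In Case I it is because $F(\theta)\le(p/n)(K+\theta)$ and $p<n$.

Since $D_i\le K$, the function $(1+K\theta)d(\theta)$ is nondecreasing, so $F(\theta)/(1+K\theta)$ is nonincreasing. On the other hand $\theta/(1+K\theta)$ is strictly increasing. Hence the root is unique, and comparing these two functions at $\gamma$ and $\hat\theta$ gives
$$|\hat\theta-\gamma|\le(1+K\hat\theta)\,|F(\gamma)-\gamma| .$$
As $\gamma\le C$, this proves $\hat\theta-\gamma=O_P(\varepsilon)$.

*Two variants.* For separable $R$, the weight in [1] uses
$$F(\theta)=\frac1n\sum_a\frac{\hat\sigma_a^2}{d(\theta)\hat\sigma_a^2+M_a},$$
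where the $\hat\sigma_a$ are the column norms of $X$. This changes $F(\gamma)$ by at most $\frac Cn\sum_a|\hat\sigma_a^2-1|=O_P(n^{-1/2})$, and the rest of the argument is unchanged. So Theorem 1 also holds for that exact estimate.

For squared loss, $\mathrm{df}=\operatorname{tr}(XAX^\top)$ satisfies $1-\mathrm{df}/n=\frac1n\sum_i(1+W_i)^{-1}$. By (13), the theorem also holds with $\hat\theta=\mathrm{df}/(n-\mathrm{df})$, which is generalized cross-validation.

### LO

This step is the usual leave-two-out argument, as in [1]. Let $b^{(ij)}$ be the fit without observations $i$ and $j$. Put
$$\eta_i=\varphi(y_i-x_i\cdot b^{(i)})-\mathcal L(b^{(i)}),\qquad \eta_{ij}=\varphi(y_i-x_i\cdot b^{(ij)})-\mathcal L(b^{(ij)}),$$
and set each to zero if its training design is not good. All these designs are good with overwhelming probability.

Both variables have bounded moments and have mean zero given all observations except $i$. Moreover, $\eta_{ij}$ does not depend on observation $j$. Hence, for $i\ne j$,
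$$\mathbb E\eta_i\eta_j=\mathbb E(\eta_i-\eta_{ij})(\eta_j-\eta_{ji}).$$
For good designs, $|b^{(i)}-b^{(ij)}|\le C|x_j|\,|y_j-x_j\cdot b^{(ij)}|$. This difference has bounded moments and is independent of observation $i$. So (H1) gives $\|\eta_i-\eta_{ij}\|_{L^2}\le Cn^{-1/2}$, and therefore $\mathbb E(\frac1n\sum_i\eta_i)^2\le C/n$.

In the same way, $\mathbb E\,1_{\mathcal E}|\mathcal L(b^{(i)})-\mathcal L(\hat b)|\le Cn^{-1/2}$. Thus $\mathrm{LO}-\mathrm{Err}=O_P(n^{-1/2})$. This step used only (H1) and strong convexity of the objective. ∎

## 7. Proof of Theorem 2: sufficiency

Assume $\kappa_n\to0$. Use the notation of Section 3, but now call $X$ good if $X^\top X\succeq I/K$. Put $G=X(X^\top X)^{-1}$.

The matrices $G$, $A(v)$ and $A(v)X^\top$ have bounded norms, because $AX^\top XA\preceq A$. The optimality condition gives $|X(b(0)-b_R)|\le|y-Xb_R|$, so $\mathbb E\,1_{\mathcal G}\tilde r_i^2\le C$.

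Take for $T$ the translation $y\mapsto y+Gv$. Then $A(y,v)=A(Ty,0)$ exactly, and $\Lambda_+=O_2(1)$ by Lemma 1(a). The regularity argument, the density bound for $r_i$, and identities (8) and (10) hold as before.

On symmetric matrices with the Frobenius inner product, consider the positive semidefinite operator
$$\mathcal MB=\mathbb E[(x^\top Bx)\,xx^\top].$$
It satisfies $\operatorname{tr}\mathcal M^2=\kappa_n/n$. Let $\Pi$ be its spectral projection onto the eigenvalues above $\sqrt{\kappa_n}/n$, and put $N_x=\Pi(xx^\top)$. Then, for fixed symmetric $B$,
$$\mathbb E\|N_x\|_F^2=\operatorname{tr}(\Pi\mathcal M)\le\sqrt{\kappa_n},\qquad \mathbb E\big(x^\top Bx-\operatorname{tr}(N_xB)\big)^2\le\frac{\sqrt{\kappa_n}}n\|B\|_F^2 .$$
Thus $Z(y,x)=x^\top A(0)x-\operatorname{tr}(N_xA(0))$ tends to zero in probability on $\mathcal G$.

Fix $t$ and let $v=tx$. By (8), for $a,\eta>0$,
$$\mathbb P(\mathcal G,\,|Z(Ty,x)|>\eta)\le\mathbb P(\mathcal G,\,\Lambda>a)+e^a\,\mathbb P(\mathcal G,\,|Z(y,x)|>\eta).$$
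Letting $n\to\infty$ and then $a\to\infty$ shows that $x^\top A(v)x-\operatorname{tr}(N_xA(v))\to0$ in probability on $\mathcal G$.

Now put $f=GN_x(b(v)-b(0))$. By (5),
$$\operatorname{div}f=\operatorname{tr}\big(N_x(A(v)-A(0))\big).$$
We have $|f|+\|\nabla f\|_F\le C(1+|t|)\|N_x\|_F$ and $|\nabla U\cdot f|\le C|t|\,|N_xG^\top\nabla U|$. By both parts of Lemma 1, $\operatorname{div}f=O_2(\kappa_n^{1/4})$.

Therefore $\Phi(t)=1_{\mathcal G}\,x^\top(A(tx)-A(0))x$ is bounded and tends to zero in probability for each $t$. Identity (12) holds on $\mathcal G$ with this $\Phi$.

On $\{|s_i|\le a\}$, the expected absolute value of its right side tends to zero, by the density bound and dominated convergence. On $\{|s_i|>a\}$ it is at most $C\,\mathbb E1_{\mathcal G}s_i^2/a\le C/a$. Hence $\mathbb E1_{\mathcal E}\Delta_n\to0$. ∎

## 8. The counterexamples

We add small, rapid oscillations to a ridge penalty. They barely move the fits, but they make the Hessian random.

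**Lemma 4.** *On a Euclidean space $V$, let $Q\succ0$, and let $u_1,\dots,u_m$ be nonzero vectors with $\sum_ku_ku_k^\top\preceq Q/4$. Put*
$$\rho_\nu(b)=\sum_k\nu^{-2k}\big(1-\cos(\nu^ku_k\cdot b)\big).$$
*Let $g$ have a density on $V$, let $b_\nu$ solve $Qb+\nabla\rho_\nu(b)=g$, and put $A_\nu=(Q+\nabla^2\rho_\nu(b_\nu))^{-1}$. There is a random matrix $A_\infty$ such that*
$$\mathbb E[Z\,h(A_\nu)]\to\mathbb EZ\cdot\mathbb Eh(A_\infty)\qquad(\nu\to\infty)$$
*for every integrable random variable $Z$ and every continuous $h$. It satisfies*
$$\mathbb EA_\infty=Q^{-1},\qquad \operatorname{Var}(x^\top A_\infty x)\ge\frac14\sum_k(x^\top Q^{-1}u_k)^4\quad(x\in V).$$

*Proof.* For $\xi\in[-1,1]^m$, put $Q_\xi=Q+\sum_k\xi_ku_ku_k^\top$. Write $\mathbb E[Zh(A_\nu)]=\int q(g)h(A_\nu(g))\,dg$ with $q\in L^1$. By approximation we may take $q$ continuous with compact support. Changing variables, the integral equals
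$$\int q(Qb+\nabla\rho_\nu(b))\,h(Q_\xi^{-1})\det Q_\xi\;db,\qquad \xi_k=\cos(\nu^ku_k\cdot b).$$

Now $\nabla\rho_\nu\to0$ uniformly. For each nonzero integer vector $(j_k)$ we have $|\sum_kj_k\nu^ku_k|\to\infty$. By the Riemann–Lebesgue lemma, the phases become independent and uniform. So the limit holds with $A_\infty=Q_\xi^{-1}$, where the law of $\xi$ has density $\det Q_\xi/\det Q$ with respect to that of independent cosines of uniform angles.

These cosines have mean $0$ and variance $1/2$. Both $\det Q_\xi$ and the adjugate $Q_\xi^{-1}\det Q_\xi$ are affine in each $\xi_k$. Expanding them at $\xi=0$ gives $\mathbb EA_\infty=Q^{-1}$ and, with $a_k=(x^\top Q^{-1}u_k)^2$,
$$\operatorname{Cov}(x^\top A_\infty x,\xi_k)=-\frac{a_k}2,\qquad \operatorname{Cov}(\xi_k,\xi_l)=-\frac{(u_k^\top Q^{-1}u_l)^2}4\le0\quad(k\ne l).$$
Hence $\operatorname{Var}(\sum_ka_k\xi_k)\le\sum_ka_k^2$. The Cauchy–Schwarz inequality gives the variance bound. ∎

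**Consequence for ALO.** Here $X$ is the full design. Let $R=\lambda|b|^2/2+\rho_\nu$, with $\lambda\ge4\max_i|x_i|^2$ and $\sum_ku_ku_k^\top\preceq\lambda I/4$. Suppose the row space $V$ of $X$ contains every $u_k$. Given $X$, Lemma 4 applies on $V$ with $Q=X^\top X+\lambda I$ and $g=X^\top y$.

Let $r_i^0$ be the ridge residuals, $H_i^0=x_i^\top Q^{-1}x_i$ and $H_i=x_i^\top A_\nu x_i$. Both leverages lie in $[0,1/2]$. As $\nu\to\infty$, uniformly in $y$,
$$r_i\to r_i^0,\qquad \tilde r_i\to r_i^0/(1-H_i^0).$$
The ALO residual is $r_i/(1-H_i)$. Since $r_i^0$ has bounded density given $X$, we have $\mathbb E[|r_i^0|\mid X]\ge c$.

On $[0,1/2]$, the function $(1-H)^{-1}$ has derivative at least $1$, and $(1-H)^{-2}$ has second derivative at least $6$. So, for $\varphi(a)=a^2$, Lemma 4 gives
$$\lim_{\nu\to\infty}\min\big\{\mathbb E[\Delta_n\mid X],\ \mathbb E[\mathrm{ALO}-\mathrm{LO}\mid X]\big\}\ \ge\ \frac cn\sum_{i,k}(x_i^\top Q^{-1}u_k)^4 .\tag{14}$$

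For large $\nu$, both $\Delta_n$ and $|\mathrm{ALO}-\mathrm{LO}|$ are at most $C(1+|y|^2/n)$, which is bounded in $L^2$. It therefore suffices to bound the mean of the right side of (14) below by a constant. Then, for large enough $\nu=\nu(n)$, neither variable tends to zero in probability.

### Proof of Theorem 2: necessity

Suppose $\kappa_n\ge\kappa>0$ along a subsequence. Let $X'$ be an independent copy of $X$. Put $S=X^\top X$, $S'=X'^\top X'$, and
$$w_i=\lambda(S+\lambda I)^{-1}x_i,\qquad u_k=\lambda(S'+\lambda I)^{-1}x_k'.$$
Then $\sum_ku_ku_k^\top\preceq\lambda I/4$ and $\sum_iw_iw_i^\top\preceq S$. Also
$$\mathbb E\sum_i|x_i-w_i|^2=\mathbb E\operatorname{tr}\big[S^3(S+\lambda I)^{-2}\big]\le\frac{\mathbb E\operatorname{tr}S^2}{4\lambda}\le\frac{Cn}\lambda,$$
and likewise for $x_k'-u_k$.

Write
$$x_i\cdot x_k'-w_i\cdot u_k=(x_i-w_i)\cdot x_k'+w_i\cdot(x_k'-u_k).$$
By independence and $\mathbb ES=\mathbb ES'=I$, the squares of these differences have expected sum at most $Cn/\lambda$. The differences are bounded by $2K^2$, so the same holds for their fourth powers. By Minkowski's inequality,
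$$\Big(\frac1n\,\mathbb E\sum_{i,k}(w_i\cdot u_k)^4\Big)^{1/4}\ge\kappa^{1/4}-(C/\lambda)^{1/4}.$$

Fix a large constant $\lambda$. Then fix a realization of $X'$ for which the mean over $X$ of $\frac1n\sum_{i,k}(w_i\cdot u_k)^4$ is at least $\kappa/2$, and discard any zero $u_k$. This quantity is bounded, so restricting to the event that $X$ has rank $p$ changes its mean by $o(1)$. On that event $V=\mathbb R^p$. Since $x_i^\top Q^{-1}u_k=w_i\cdot u_k/\lambda$, inequality (14) completes the proof. ∎

### Proof of Theorem 3

Odlyzko [17] proved the following. If $n\le p-10p/\log p$, then with probability tending to one the span of $n$ random sign vectors in $\mathbb R^p$ contains no sign vectors other than these and their negatives.

Let $\mathcal E$ be the event that this holds, that $X$ has rank $n$, and that $\|X\|\le3$. The extreme singular values of $X$ tend to $\sqrt2\pm1$ by the Bai–Yin theorem, so $\mathbb P(\mathcal E)\to1$.

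Designs in $\mathcal E$ have finitely many row spaces $V$, and each $V$ determines the rows up to sign and order. Let $\rho_{\nu,V}$ be the function of Lemma 4 built from these rows, viewed as a function on $\mathbb R^p$. Take $\lambda=36$.

Given $X$, the ridge fit has a density on $V$, and every other row space meets $V$ in a proper subspace. So there are pairwise disjoint compact sets $\mathcal K_V\subset V$ that contain the ridge fit with conditional probability at least $1-1/n$. Choose smooth cutoffs $0\le\chi_V\le1$ with disjoint compact supports and $\chi_V=1$ near $\mathcal K_V$. Define the deterministic penalty
$$R(b)=18|b|^2+\sum_V\chi_V(b)\,\rho_{\nu,V}(b).$$
It is minimized at $0$. The functions $\rho_{\nu,V}$ and their gradients tend to zero uniformly, and $\|\nabla^2\rho_{\nu,V}\|\le9$. So $26I\preceq\nabla^2R\preceq46I$ for large $\nu$.

All fits converge uniformly to the corresponding ridge fits as $\nu\to\infty$. If the ridge fit lies in $\mathcal K_V$ and $\nu$ is large, then $\hat b$ and the Hessian at $\hat b$ agree with those for the penalty $18|b|^2+\rho_{\nu,V}$. Hence (14) holds on $\mathcal E$ up to an error $O(n^{-1/2})$. Each $x_i$ equals some $\pm u_k$, so
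$$\sum_k(x_i^\top Q^{-1}u_k)^4\ge(x_i^\top Q^{-1}x_i)^4\ge(2/45)^4 .$$
Thus $\mathrm{ALO}-\mathrm{LO}\not\to0$ in probability. The last step of Section 6 gives $\mathrm{LO}-\mathrm{Err}\to0$. ∎
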